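\documentclass{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\fG}{\mathfrak G}
\renewcommand{\O}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\an}{\mathrm{an}}
\newcommand{\HOM}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
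\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\qlog}{qlog}
\DeclareMathOperator{\BT}{BT}

\begin{document}
\title{Grothendieck--Messing theory for analytic $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify analytic $p$-divisible groups over an arbitrary rigid space over a non-archimedean extension of $\Q_p$, removing the seminormality hypothesis from a theorem of Gerth. This settles his question whether these groups have a Grothendieck--Messing theory over non-reduced bases. In its classical form they do not: deforming such a group amounts to deforming its Lie algebra. We then identify the missing datum as a lift of the projection from the universal cover. For groups equipped with such a lift, we prove a Grothendieck--Messing theorem over split thickenings. Over Artinian bases, we deduce a Serre--Tate theorem for abeloid varieties of arbitrary reduction and an extension of the Scholze--Weinstein classification.
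\end{abstract}
\centerline{\small\textbf{2020 MSC:} 14L05, 14G22, 14G45}
\tableofcontents

\section{Introduction}
Let $K$ be a complete non-archimedean field over $\Q_p$. In this article we determine the deformation theory of analytic $p$-divisible groups, i.e.\ of smooth commutative rigid groups on which multiplication by $p$ is finite, surjective and topologically nilpotent. It is governed by the following classification (see Theorems~\ref{t:classification} and~\ref{t:rigidity}):

\begin{Theorem}\label{t:intro-1}
Let $S$ be any rigid space over $K$. Then $G\mapsto (T_pG,\Lie G,f_G)$ is an equivalence of categories
\[
\{\text{analytic $p$-divisible groups over $S$}\}\ \cong\ \{\text{Hodge--Tate triples on $S$}\}.
\]
In particular, if $S_0\subseteq S$ is a nilpotent thickening, then lifts to $S$ of an analytic $p$-divisible group $G_0$ over $S_0$ are equivalent to lifts of the vector bundle $\Lie G_0$.
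\end{Theorem}

Here a Hodge--Tate triple consists of a $\Z_p$-local system $T$, a vector bundle $E$ on $S$, and a linear map $f\colon E\otimes\O\to T(-1)\otimes\O$ on the $v$-site of $S$. Of these three data, only $E$ sees the nilpotent functions on $S$.

To put this into context, recall the two basic theorems on deformations in residue characteristic $p$. By Grothendieck--Messing \cite{Mes72}, lifting a $p$-divisible group along a nilpotent divided power thickening is the same as lifting its Hodge filtration. By Serre--Tate \cite{Kat81}, lifting an abelian scheme is the same as lifting its $p$-divisible group.

Analytic $p$-divisible groups were introduced by Fargues \cite{Far19}, who classified them over a field. They include the generic fibres of $p$-divisible groups and the topologically $p$-torsion subgroups $\wh A\subseteq A$ of abeloid varieties. Gerth \cite{Ger26} has extended the classification to a class of bases containing all seminormal rigid spaces, and has used it to describe local Shimura varieties as moduli spaces. His perfectoid methods exclude non-reduced bases, and he asks in \cite[\S1]{Ger26} whether there is an analogue of Grothendieck--Messing theory over non-reduced rigid spaces.

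Theorem~\ref{t:intro-1} shows that for the groups themselves the answer is negative. Over an affinoid thickening, any two lifts are isomorphic and every homomorphism lifts. The Serre--Tate theorem fails as well: all deformations of an elliptic curve over $K[\varepsilon]/\varepsilon^2$ have the same analytic $p$-divisible group.

\paragraph{Teichm\"uller Maps.}
The Hodge filtration reappears once we keep track of the universal cover $\wt G_0=\varprojlim_{[p]}G_0$. Let $S_0$ be seminormal. By a \emph{split thickening} of $S_0$ we mean a nilpotent thickening $S$ together with a finite locally free retraction $r\colon S\to S_0$. We write $r_*$ for Weil restriction along $r$.

\begin{Definition}\label{d:teich}
Let $G$ be a lift of $G_0$ to $S$. A \emph{Teichm\"uller map} on $G$ is a homomorphism of $v$-sheaves $\tau\colon\wt G_0\to r_*G$ lifting the projection $\wt G_0\to G_0$. We call $(G,\tau)$ a \emph{Teichm\"uller lift} of $G_0$.
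\end{Definition}

If $G_0$ is dualisable, we attach to it a $v$-vector bundle $\D(G_0)$ with a Hodge filtration
\[0\to\omega\otimes\O\to\D(G_0)\to\Lie G_0\otimes\O\to0,\]
and we prove (see Theorem~\ref{t:GM}):

\begin{Theorem}\label{t:intro-2}
Let $S$ be a split thickening of $S_0$, and let $G_0$ be a dualisable analytic $p$-divisible group over $S_0$. Then Teichm\"uller lifts of $G_0$ are equivalent to lifts of the Hodge filtration on $\D(G_0)$. A homomorphism over $S_0$ extends to given Teichm\"uller lifts if and only if it respects the lifted filtrations, and the extension is then unique.
\end{Theorem}

\paragraph{Formal Models and Abeloid Varieties.}
Both of the geometric sources of analytic $p$-divisible groups provide a canonical Teichm\"uller map. In both cases it is exactly the information that the group forgets (see Theorems~\ref{t:formal} and~\ref{t:ST}):

\begin{Theorem}\label{t:intro-3}
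Let $K$ be algebraically closed and let $R$ be a finite local $K$-algebra.
\begin{enumerate}[(i)]
\item The category of $p$-divisible groups over varying rings of definition of $R$ is equivalent to the category of dualisable analytic $p$-divisible groups over $R$ with a Teichm\"uller map.
\item Let $A_0$ be an abeloid variety over $K$, of arbitrary reduction. Then deformations of $A_0$ over $R$ are equivalent to Teichm\"uller lifts of $\wh A_0$.
\end{enumerate}
\end{Theorem}

We stress that Theorem~\ref{t:intro-1} holds for all rigid spaces and all thickenings, whereas we develop the theory of Teichm\"uller maps only for split thickenings.

\paragraph{Proof Strategy.}
We first construct the logarithm $G\to\Lie G\otimes\G_a$ over an arbitrary base. It is \'etale, so the topological invariance of the \'etale site lets us rebuild $G$ from $\Lie G$ and the pullback of $G$ to the seminormalisation of $S$. This reduces Theorem~\ref{t:intro-1} to Gerth's theorem.

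For the same reason, a Teichm\"uller map is determined by its logarithm. Theorem~\ref{t:intro-2} thus comes down to computing all homomorphisms from $\wt G_0$ to vector bundles. For Theorem~\ref{t:intro-3}, we identify the universal such homomorphism with one that comes from a universal vector extension.

\paragraph{Related Work.}
For $R=K$, Theorem~\ref{t:intro-3}(i) is the classification of Scholze--Weinstein \cite{SW13}, which we use. The rigidity of the universal cover goes back to Drinfeld's proof of the Serre--Tate theorem \cite{Kat81}. Its relation to Dieudonn\'e theory through the quasi-logarithm is explained in \cite[\S3]{SW13}, and our $\D(G_0)$ is modelled on this. A Dieudonn\'e theory with values in shtukas is developed in \cite{Ger26}. The computations in \S\ref{s:qlog} are of the type made by Le Bras \cite{LB18} for Banach--Colmez spaces.

Universal vector extensions of abeloids are due to Heuer--Mann--Werner \cite{HMW23}, and have also been studied by Maculan \cite{Mac22}. We use the description in \cite{HMW23} of vector extensions as pushouts of the universal cover. The construction of lifts as quotients of the universal vector extension is an idea of Grothendieck and Messing \cite{Mes72}. A different way to combine diamonds with nilpotents is Howe's theory of inscribed $v$-sheaves \cite{How25}.

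\section{Preliminaries on analytic $p$-divisible groups}
Throughout, $K$ is a complete non-archimedean field over $\Q_p$. Rigid spaces are adic spaces locally of finite type over $K$, and all groups are commutative. We write $\V(E)$ for the total space of a vector bundle $E$.

\subsection{Diamonds and thickenings}
We regard a rigid space $S$ as a $v$-sheaf via its diamond $S^\diamondsuit$. We write $\O$ for the structure sheaf of the $v$-site, and $E_v=E\otimes\O$ for the $v$-sheaf represented by $\V(E)$. If $S$ is seminormal, then $E\mapsto E_v$ is fully faithful \cite[Theorem~8.2.3]{KL16}.

Let us call a morphism of rigid spaces a \emph{$v$-isomorphism} if it induces an isomorphism of diamonds. Nilpotent thickenings are examples, and so is the seminormalisation $S^{\mathrm{sn}}\to S_{\mathrm{red}}\to S$, see \cite[\S10.2]{SW20}.

\begin{Lemma}\label{l:etale}
Let $S'\to S$ be a $v$-isomorphism, and denote base change to $S'$ by a prime. Let $Z$ be a rigid space over $S$.
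\begin{enumerate}[(i)]
\item Base change identifies the categories of \'etale spaces over $Z$ and over $Z'$. The same holds for finite \'etale spaces.
\item Let $Y\to X$ be an \'etale morphism of rigid spaces over $S$, and let $Z\to X$ be an $S$-morphism. Then lifts $Z\to Y$ correspond bijectively to lifts $Z'\to Y'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $Z'^\diamondsuit=Z^\diamondsuit$. An analytic adic space and its diamond have the same \'etale and finite \'etale sites \cite[Lemma~15.6]{Sch17}, which gives (i). For (ii), apply (i) to the sections of $Z\times_XY\to Z$.
\end{proof}

\subsection{Hodge--Tate triples}
\begin{Definition}[\cite{Far19,Ger26}]\label{d:pdiv}
Let $S$ be a rigid space.
\begin{enumerate}[(a)]
\item An \emph{analytic $p$-divisible group} over $S$ is a smooth $S$-group $G$ such that $[p]$ is finite \'etale and surjective, and such that evaluation at $1$ is a surjection of $v$-sheaves $\HOM(\underline{\Z}_p,G)\to G$.
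\item A \emph{Hodge--Tate triple} $(T,E,f)$ consists of a $\Z_p$-local system $T$ on $S_v$, a vector bundle $E$ on $S$, and an $\O$-linear map $f\colon E_v\to T(-1)\otimes_{\Z_p}\O$.
\end{enumerate}
\end{Definition}

A homomorphism of smooth groups is \'etale if it is bijective on Lie algebras. Thus $[p]$ is \'etale on every smooth $S$-group. By Lemma~\ref{l:etale}, whether a smooth group is analytic $p$-divisible can therefore be checked after base change along a $v$-isomorphism.

Let $\wh\G_m\subseteq\G_m$ be the open unit disc around $1$. We use the following result.

\begin{Theorem}[{\cite[Theorem~1.1]{Ger26}}]\label{t:gerth}
Let $S$ be seminormal. There is an equivalence $G\mapsto(T_pG,\Lie G,f_G)$ from analytic $p$-divisible groups over $S$ to Hodge--Tate triples. The logarithm sequence $0\to G[p^\infty]\to G\to(\Lie G)_v\to0$ is the pullback along $f_G$ of
\[
T_pG(-1)\otimes_{\Z_p}\bigl(0\to\mu_{p^\infty}\to\wh\G_m\xrightarrow{\log}\O\to0\bigr).
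\]
\end{Theorem}

For general $S$, we define $T_pG$ and $f_G$ by pullback to $S^{\mathrm{sn}}$, which has the same $v$-site. The rank of $T_pG$ is the \emph{height} of $G$. A group over a seminormal base is \emph{dualisable} if $f_G$ fits into an exact sequence
\begin{equation}\label{eq:HT}
0\to(\Lie G)_v(1)\to T_pG\otimes\O\to\omega_v\to0
\end{equation}
for a vector bundle $\omega$ on $S$. In general, we call $G$ dualisable if its pullback to $S^{\mathrm{sn}}$ is.

\subsection{The logarithm}
We need the logarithm as a morphism of rigid spaces, and not only of $v$-sheaves. We check that the usual construction works in the presence of nilpotents.

\begin{Lemma}\label{l:local}
Let $G$ be a smooth group over a rigid space $S$. Locally on $S$, there is an open subgroup $U\subseteq G$ isomorphic to the closed unit ball $\B^d_S$ with its additive group law.
\end{Lemma}
\begin{proof}
We may assume that $S=\Spa R$, and that the zero section is the origin of an open subspace
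\[\Spa\bigl(R\langle x_1,\dots,x_d,y_1,\dots,y_m\rangle/(g_1,\dots,g_m)\bigr)\subseteq G\]
with $(\partial g/\partial y)(0)=1$. Fix a ring of definition $R_0\subseteq R$. Substitute $x=p^nx'$ and $y=p^ky'$ with $n\gg k\gg0$. Then $p^{-k}g\equiv y'$ modulo $pR_0\langle x',y'\rangle$, so $(x',p^{-k}g)$ is a system of coordinates on this smaller ball. Hence the zero section has an open neighbourhood $\B^d_S\subseteq G$.

By quasi-compactness, addition maps $p^n\B^d_S\times_Sp^n\B^d_S$ into $\B^d_S$ for large $n$. It is thus given by a formal group law $F$ over $R$ with positive radius of convergence. Rescaling the coordinates by $\lambda$ multiplies the coefficients of degree $k$ by $\lambda^{k-1}$, so we may assume that $F$ is defined over $R_0$.

Let $\ell=x+\dots$ be the formal logarithm of $F$ over the $\Q$-algebra $R$. Its Jacobian matrix is the inverse of $(\partial F/\partial y)(x,0)$, so has entries in $R_0[[x]]$. By Euler's formula, the coefficients of $\ell$ of degree $k$ lie in $k^{-1}R_0$. After one more rescaling by $p^2$, the coefficients of degree $k$ of both $F$ and $\ell$ lie in $p^{k-1}R_0$. Now $F$ preserves the unit ball, and $\ell\equiv x\bmod p$ is an automorphism of the ball that carries $F$ to addition.
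\end{proof}

Call a smooth $S$-group $G$ \emph{contracting} if, over every open subspace of $S$, every open subgroup $U$ satisfies $G=\bigcup_n[p^n]^{-1}(U)$. Analytic $p$-divisible groups are contracting. Indeed, after enlarging its field, a geometric point $\Spa(C,C^+)\to G$ extends to a homomorphism from $\underline\Z_p\times\Spa(C,C^+)$. The preimage of $U$ is open and contains the zero section, so it contains $p^n\underline\Z_p\times\Spa(C,C^+)$ for some $n$.

\begin{Proposition}\label{p:log}
Let $G$ be a contracting group over a rigid space $S$. For every vector bundle $E$ on $S$, differentiation is a bijection
\[\Hom(G,\V(E))\xrightarrow{\sim}\Hom(\Lie G,E).\]
The homomorphism $\log_G\colon G\to\V(\Lie G)$ corresponding to the identity is \'etale and functorial in $G$.
\end{Proposition}
\begin{proof}
The claim is local on $S$, so choose $U\cong\B^d_S$ as in Lemma~\ref{l:local}. Additive power series over a $\Q$-algebra are linear, which gives the bijection for $U$. A homomorphism $u\colon U\to\V(E)$ has a unique extension to $[p^n]^{-1}(U)$, namely $p^{-n}u\circ[p^n]$. These extensions glue to $G$. The map $\log_G$ is \'etale because it is bijective on Lie algebras, and functoriality follows by comparing derivatives.
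\end{proof}

Comparing derivatives also shows that the logarithm of an analytic $p$-divisible group commutes with base change.

\section{Analytic $p$-divisible groups over non-reduced spaces}
The aim of this section is to prove:

\begin{Theorem}\label{t:classification}
For every rigid space $S$, the functor $G\mapsto(T_pG,\Lie G,f_G)$ is an equivalence from analytic $p$-divisible groups over $S$ to Hodge--Tate triples on $S$.
\end{Theorem}

We deduce this from the following rigidity statement.

\begin{Theorem}\label{t:rigidity}
Let $h\colon S'\to S$ be a $v$-isomorphism of rigid spaces. Then $G\mapsto(h^*G,\Lie G)$ is an equivalence from analytic $p$-divisible groups over $S$ to the category of the following data: an analytic $p$-divisible group $G'$ over $S'$, a vector bundle $E$ on $S$, and an isomorphism $h^*E\cong\Lie G'$.
\end{Theorem}
\begin{proof}
We begin with full faithfulness. Let $G$ and $H$ be analytic $p$-divisible groups over $S$. Let $u'\colon G'\to H'$ be a homomorphism and $w\colon\Lie G\to\Lie H$ a linear map with $h^*w=\Lie u'$. By Proposition~\ref{p:log}, the map $u'$ lifts the base change of $w\circ\log_G$ along the \'etale map $\log_{H'}$. Lemma~\ref{l:etale}(ii) gives a unique morphism $u\colon G\to H$ with
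\[h^*u=u',\qquad \log_H\circ u=w\circ\log_G.\]
The two maps $u(x+y)$ and $u(x)+u(y)$ from $G\times_SG$ to $H$ have the same base change and the same logarithm. They agree by the same lemma, so $u$ is a homomorphism. Its derivative is $w$. Conversely, any homomorphism inducing $(u',w)$ satisfies the displayed equations, and therefore equals $u$.

For essential surjectivity, let $G'$ and $E$ be given. By Lemma~\ref{l:etale}(i), the \'etale map $\log_{G'}\colon G'\to\V(h^*E)$ is the base change of an \'etale map $\ell\colon G\to\V(E)$. In particular, $G$ is smooth over $S$. By Lemma~\ref{l:etale}(ii), there is a unique morphism $\mu\colon G\times_SG\to G$ that pulls back to the addition of $G'$ and satisfies $\ell(\mu(x,y))=\ell(x)+\ell(y)$. We obtain a zero section and an inversion in the same way. Each axiom of a commutative group holds after base change to $S'$ and after composition with $\ell$, so it holds on $G$.

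Thus $G$ is a smooth $S$-group, and the derivative of $\ell$ identifies $\Lie G$ with $E$ compatibly with the given isomorphism over $S'$. By the remark following Definition~\ref{d:pdiv}, it is analytic $p$-divisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
Let $h\colon S^{\mathrm{sn}}\to S$ be the seminormalisation. Both spaces have the same $v$-site, and $E_v=(h^*E)_v$. A Hodge--Tate triple on $S$ is therefore the same as a triple $(T,E',f)$ on $S^{\mathrm{sn}}$ together with a vector bundle $E$ on $S$ and an isomorphism $h^*E\cong E'$. The same holds for morphisms. Now combine Theorems~\ref{t:gerth} and~\ref{t:rigidity}.
\end{proof}

\begin{Corollary}\label{c:nogo}
Let $S$ be affinoid and let $S_0\subseteq S$ be defined by a nilpotent ideal $I$. Every analytic $p$-divisible group $G_0$ over $S_0$ has a lift $G$ to $S$, unique up to isomorphism of lifts. Its group of automorphisms as a lift is $1+I\End(\Lie G)$. Every homomorphism over $S_0$ extends to any given lifts.
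\end{Corollary}
\begin{proof}
By Theorem~\ref{t:rigidity}, these are the corresponding standard facts about finite projective modules.
\end{proof}

This rules out a Grothendieck--Messing theorem of the classical shape. Let $G_0$ be a group over $K$ of dimension $d$ and height $n$, with $0<d<n$. The lifts of a Hodge filtration of this type to $K[\varepsilon]/\varepsilon^2$ form a vector space of dimension $d(n-d)>0$. By contrast, $G_0$ has a single lift up to isomorphism, and this lift has non-trivial automorphisms.

\begin{Example}\label{e:tate}
Let $K$ be algebraically closed, let $0<|q|<1$, and choose compatible $p$-power roots of $q$. For $a\in K$, consider the deformation
\[A_a=\G_m/\bigl(q(1+a\varepsilon)\bigr)^{\Z}\]
of the Tate curve over $K[\varepsilon]/\varepsilon^2$. Its topologically $p$-torsion subgroup $\wh A_a$ is the image of $q^{\Z[1/p]}\cdot\wh\G_m$. The formula
\[q^mx\mapsto q^m(1+ma\varepsilon)x\qquad(m\in\Z[1/p],\ x\in\wh\G_m)\]
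defines an isomorphism from the constant deformation of this group to $\wh A_a$. For $a\neq0$ the coefficients $ma$ are unbounded, which is why it has no integral counterpart.
\end{Example}

\section{The quasi-logarithm}\label{s:qlog}
In this section, $G$ is a dualisable analytic $p$-divisible group over a seminormal rigid space. We write $(T,E,f)$ for its Hodge--Tate triple and $\omega$ for the bundle in \eqref{eq:HT}. We also write $\log$ for the composition $\wt G\to G\to E_v$. The Hodge filtration is constructed by the following result.

\begin{Proposition}\label{p:qlog}
There are a $v$-vector bundle $\D(G)$ and a homomorphism $\qlog\colon\wt G\to\D(G)$ such that, for every $v$-vector bundle $W$, composition with $\qlog$ is a bijection
\[\Hom_{\O}(\D(G),W)\xrightarrow{\sim}\Hom(\wt G,W).\]
The map $\D(G)\to E_v$ corresponding to $\log$ fits into an exact sequence
\begin{equation}\label{eq:Hodge}
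0\to\omega_v\to\D(G)\to E_v\to0.
\end{equation}
In particular, $\D(G)$ is functorial in $G$, and its rank is the height of $G$.
\end{Proposition}

For the proof we work over an affinoid perfectoid space $Y=\Spa(B,B^+)$ over $\Q_p^{\mathrm{cyc}}$, and we fix a generator $\zeta$ of $\Z_p(1)$. The universal cover $\wt\G_m$ of $\wh\G_m$ is an extension
\begin{equation}\label{eq:Gm}
0\to\underline\Q_p(1)\to\wt\G_m\xrightarrow{\log}\O\to0.
\end{equation}
Let $c\in\Ext^1_Y(\O,\O)$ be its pushout along $\zeta\mapsto1$. Here $\Hom$ and $\Ext$ are taken in abelian sheaves on $Y_v$.

\begin{Lemma}\label{l:c}
\begin{enumerate}[(i)]
\item We have $\Hom_Y(\O,\O)=B$ and $\Hom_Y(\underline\Q_p,\O)=B$.
\item For $b\in B$, the pushout $b_*c$ equals the pullback $b^*c$.
\item If $b_*c=0$, then $b=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The affine line over $Y$ is sousperfectoid, so its functions as a $v$-sheaf are the entire power series over $B$ \cite{HK}. The additive ones are linear. Homomorphisms $\underline\Q_p\to\O$ are continuous additive maps $\Q_p\to B$, and so are determined by the image of $1$.

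(ii) The homomorphism $x\mapsto\log[x]$ from $\wt\G_m$ to $\B^+_{\mathrm{dR}}$ lifts $\log$ and sends $\zeta$ to $t$. Hence $c$ is the class of
\[0\to\O\xrightarrow{t}\B^+_{\mathrm{dR}}/t^2\to\O\to0.\]
Multiplication by a lift of $b$ to $\B^+_{\mathrm{dR}}(Y)$ is an endomorphism of this sequence which induces $b$ on both ends.

(iii) If $b_*c=0$, there is a homomorphism $u\colon\wt\G_m\to\O$ with $u(\zeta)=b$. Let $U$ be the rational subspace $|x-1|\le|p|$ of the torus $\Spa B\langle x^{\pm1}\rangle$ over $Y$. Its preimage $\wt U\subseteq\wt\G_m$ is the corresponding rational subspace of $\Spa B\langle x^{\pm1/p^\infty}\rangle$. Thus
\[\O(\wt U)=\widehat{\bigoplus}_{m\in\Z[1/p]\cap[0,1)}\O(U)\,x^m.\]
Translation by $\zeta$ preserves each summand and is the identity for $m=0$. The component for $m=0$ of the equation $u(\zeta x)-u(x)=b$ now says that $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:qlog}]
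Taking the limit over $[p]$ in Theorem~\ref{t:gerth}, we find that
\begin{equation}\label{eq:cover}
0\to T[1/p]\to\wt G\xrightarrow{\log}E_v\to0
\end{equation}
is the pullback along $f$ of the tensor product of \eqref{eq:Gm} with $T(-1)$. By Lemma~\ref{l:c}(i), applying $\HOM(-,\O)$ gives an exact sequence of $\O$-modules
\[0\to E_v^*\to\HOM(\wt G,\O)\to(T\otimes\O)^*.\]
We claim that the image of the last map is $\omega_v^*$, i.e.\ the annihilator of the image of $f(1)$.

This is a $v$-local question, so we may work over a space $Y$ as above on which $T$ and $E$ are trivial. Using $\zeta$, write $f$ as a matrix $(f_{ij})$ over $B$. A homomorphism $a\colon T[1/p]\to\O$ is a vector $(a_i)$ over $B$. It extends to $\wt G$ if and only if the pushout of \eqref{eq:cover} along $a$ is split. The $j$-th component of this pushout in $\Ext^1_Y(E_v,\O)=\Ext_Y^1(\O,\O)^d$ is
\[\sum_if_{ij}^*\,a_{i*}c=\Bigl(\sum_ia_if_{ij}\Bigr)_*c,\]
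by Lemma~\ref{l:c}(ii). By part (iii), it vanishes exactly when $\sum_ia_if_{ij}=0$. This proves the claim.

It follows that $\HOM(\wt G,\O)$ is an extension of $\omega_v^*$ by $E_v^*$, and hence a $v$-vector bundle. Let $\D(G)$ be its dual, and let $\qlog$ be the evaluation map. Dualising gives \eqref{eq:Hodge}. The universal property can be checked $v$-locally, where it reduces to the case $W=\O$ and holds by definition.
\end{proof}

\section{The Grothendieck--Messing theorem}
Let $S_0$ be a seminormal rigid space, and let $S$ be a split thickening of $S_0$ with ideal $I$ and retraction $r$. A subscript $0$ denotes restriction to $S_0$. For an $S$-group $G$, the Weil restriction $r_*G$ is the functor $Z\mapsto G(Z\times_{S_0}S)$ on rigid spaces over $S_0$.

\subsection{Classification of Teichm\"uller lifts}
The next lemma shows that $r_*G$ is a rigid space, so that Definition~\ref{d:teich} makes sense.

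\begin{Lemma}\label{l:res}
Let $G$ be an analytic $p$-divisible group over $S$ with Lie algebra $E$. Reduction and the logarithm induce an isomorphism
\[r_*G=G_0\times_{\V(E_0)}\V(r_*E).\]
In particular, the kernel of $r_*G\to G_0$ is the vector group $\V(r_*(IE))$.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{l:etale}(ii) to the \'etale map $\log_G$ and the $S$-space $Z\times_{S_0}S$, whose restriction to $S_0$ is $Z$. Since $r$ is finite locally free, we have $r_*\V(E)=\V(r_*E)$.
\end{proof}

A morphism $(G,\tau)\to(G',\tau')$ of groups with Teichm\"uller maps is a homomorphism $u\colon G\to G'$ with $r_*u\circ\tau=\tau'\circ\wt u_0$.

\begin{Definition}
Let $G_0$ be dualisable. A \emph{lift of the Hodge filtration} is a vector bundle $E$ on $S$ lifting $\Lie G_0$, together with a linear map $\pi\colon\D(G_0)\to(r_*E)_v$ lifting the projection in \eqref{eq:Hodge}.
\end{Definition}

To see that this is the expected notion, suppose that $\D(G_0)=D_v$ for a vector bundle $D$ on $S_0$. This is automatic if $S_0=\Spa K$ with $K$ algebraically closed. By seminormality, $\pi$ is then the same as a linear map $r^*D\to E$ lifting $D\to\Lie G_0$, and this is surjective by Nakayama's lemma. Taking kernels identifies isomorphism classes of pairs $(E,\pi)$ with locally direct summands $\Fil\subseteq r^*D$ that lift $\omega\subseteq D$.

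\begin{Theorem}\label{t:GM}
The following categories are equivalent:
\begin{enumerate}[(a)]
\item Dualisable analytic $p$-divisible groups $G$ over $S$ with a Teichm\"uller map $\tau$.
\item Dualisable analytic $p$-divisible groups $G_0$ over $S_0$ with a lift $(E,\pi)$ of the Hodge filtration. A morphism is a homomorphism $u_0\colon G_0\to G_0'$ for which there is a linear map $w\colon E\to E'$ with $w\circ\pi=\pi'\circ\D(u_0)$.
\end{enumerate}
The equivalence is characterised by $E=\Lie G$ and $\pi\circ\qlog=r_*(\log_G)\circ\tau$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{t:rigidity}, giving $G$ is the same as giving $G_0$ and a lift $E$ of $\Lie G_0$. By Lemma~\ref{l:res}, a Teichm\"uller map on $G$ is the same as a homomorphism $\wt G_0\to(r_*E)_v$ lifting $\log$. By Proposition~\ref{p:qlog}, each such homomorphism is $\pi\circ\qlog$ for a unique $\pi$ as in (b).

The same three results identify morphisms in (a) with pairs $(u_0,w)$ such that $w$ lifts $\Lie u_0$ and $w\circ\pi=\pi'\circ\D(u_0)$. The first condition follows from the second by reduction modulo $I$. By Nakayama's lemma, the image of $\pi$ generates $(r_*E)_v$ over $(r_*\O_S)_v$. Hence $u_0$ determines the map $(r_*E)_v\to(r_*E')_v$ induced by $w$. As $S_0$ is seminormal, it determines $w$.
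\end{proof}

In terms of direct summands, the condition on $u_0$ in (b) says that it maps $\Fil$ into $\Fil'$. In particular:

\begin{Corollary}
Let $K$ be algebraically closed, and let $G_0$ be dualisable over $K$, of dimension $d$ and height $n$. On finite local $K$-algebras, the functor of Teichm\"uller lifts of $G_0$ is pro-represented by the completion at $\omega$ of the Grassmannian of $D$. It is formally smooth of dimension $d(n-d)$. \qed
\end{Corollary}

\subsection{Comparison with formal models}
For the rest of the article, $K$ is algebraically closed, $S_0=\Spa K$, and $S=\Spa R$ for a finite local $K$-algebra $R=K\oplus\m$. We write $D(G_0)$ for the vector space underlying $\D(G_0)$.

Consider the subrings $R_0=\O_K\oplus N$, where $N\subseteq\m$ is a finitely generated $\O_K$-submodule that spans $\m$ and is stable under products and under the maps $x\mapsto x^k/k!$ for $k\ge1$. Finitely many elements of $\m$ have only finitely many non-zero divided monomials. These subrings therefore form a filtered system, cofinal among the rings of definition of $R$. Let $\BT(R)$ be the filtered colimit of the categories of $p$-divisible groups over the rings $R_0$.

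Let $\fG$ be such a group, with reduction $\fG_0$ over $\O_K$. Its generic fibre $G$ is a smooth group over $R$ \cite[\S3.4]{SW13}. It lifts the generic fibre $G_0$ of $\fG_0$, and so is analytic $p$-divisible. Universal covers are insensitive to nilpotent thickenings \cite[Proposition~3.1.3]{SW13}. For affinoid perfectoid $(B,B^+)$ over $K$, we thus obtain a natural homomorphism
\begin{equation}\label{eq:lift}
\wt\fG_0(B^+)=\wt\fG(B^+\otimes_{\O_K}R_0)\to\fG(B^+\otimes_{\O_K}R_0)\xrightarrow{\log}\Lie G\otimes_KB.
\end{equation}
The middle arrow sends $(x_n)$ to $\lim p^ny_n$, for arbitrary integral lifts $y_n$ of $x_n$. By Lemma~\ref{l:res}, the map \eqref{eq:lift} is the logarithm of a unique Teichm\"uller map $\tau_\fG$ on $G$.

\begin{Theorem}\label{t:formal}
The functor $\fG\mapsto(G,\tau_\fG)$ is an equivalence from $\BT(R)$ to dualisable analytic $p$-divisible groups over $R$ with a Teichm\"uller map.
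\end{Theorem}
\begin{proof}
For $R=K$, this is \cite[Theorem~B]{SW13} in the form recalled in \cite[\S1.1]{Ger26}. In general, we compare both sides with filtrations.

Let $M$ be the Lie algebra of the universal vector extension of $\fG_0$. The ideal $N\subseteq R_0$ has nilpotent divided powers. Applying \cite[Theorem~V.1.6]{Mes72} modulo all powers of $p$, we see that $p$-divisible groups over $R_0$ are equivalent to groups $\fG_0$ with a lift of the Hodge filtration to $M\otimes R_0$. After a choice of basis, such lifts are matrices with entries in $N$, and the union of all $N$ is $\m$. The quotients by these filtrations are $p$-torsion free, so compatibility with a homomorphism can be tested after inverting $p$. Hence $\BT(R)$ is equivalent to the category of groups $\fG_0$ with a lift of the Hodge filtration to $M\otimes R$.

The quasi-logarithm of \cite[\S3.2]{SW13} is a homomorphism $\wt G_0\to M\otimes\O$ that lifts $\log$. By Proposition~\ref{p:qlog}, it induces a natural map $\beta\colon D(G_0)\to M\otimes K$ over $\Lie G_0$. The image of $T_pG_0$ spans the kernel of $M\otimes K\to\Lie G_0$, by \cite[Proposition~5.1.6]{SW13}. Thus $\beta$ is surjective. It is bijective because the dimension of either side is the height of $G_0$.

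Finally, the quasi-logarithm is compatible with the crystal structures on the universal cover and on $M$ \cite[\S3.2]{SW13}. Applied to $\fG$ and the constant lift of $\fG_0$, this shows that \eqref{eq:lift} is induced by
\[D(G_0)\xrightarrow{\beta}M\otimes K\to M\otimes R\to\Lie G.\]
Therefore $\beta$ carries the filtration attached to $(G,\tau_\fG)$ by Theorem~\ref{t:GM} to the Hodge filtration of $\fG$. So our functor matches the two descriptions by filtrations, and is an equivalence.
\end{proof}

\section{The Serre--Tate theorem for abeloids}
We keep $K$ and $R$ as above. An \emph{abeloid} over $R$ is a smooth proper $R$-group $A$ whose reduction $A_0$ is connected. If $A_0$ has dimension $g$, its topologically $p$-torsion subgroup $\wh A_0$ is an open subgroup, and is a dualisable analytic $p$-divisible group of height $2g$, see \cite{Far19} and \cite[\S1.1]{Ger26}. Let $\wh A\subseteq A$ be the open subgroup with the same underlying space. It is a lift of $\wh A_0$.

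\begin{Theorem}\label{t:ST}
The group $\wh A$ carries a canonical Teichm\"uller map $\tau_A$. The functor $A\mapsto(A_0,\wh A,\tau_A)$ is an equivalence of categories
\[
\{\text{abeloids over $R$}\}\ \cong\ \{\text{abeloids $A_0$ over $K$ with a Teichm\"uller lift of $\wh A_0$}\}.
\]
\end{Theorem}

\subsection{Vector extensions}
Put $\wt A_0=\varprojlim_{[p]}A_0$, which is an extension of $A_0$ by $T_pA_0$. By a \emph{vector extension} of $A_0$ we mean an extension of rigid groups by a vector group that has sections locally in the analytic topology. We need the following facts.

\begin{Proposition}[{\cite[\S4.1, \S4.3]{HMW23}}]\label{p:HMW}
Let $W$ be a vector group over $K$.
\begin{enumerate}[(i)]
\item Vector extensions of $A_0$ by $W$ are classified by $H^1_\an(A_0,\O)\otimes W$, and this group injects into $\Ext^1_v(A_0,W)$. In particular, there is a universal vector extension
\[0\to V\to P\to A_0\to0,\qquad V=H^1_\an(A_0,\O)^*.\]
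\item Pushout of $\wt A_0$ is an isomorphism $\Hom(T_pA_0,W)\to\Ext^1_v(A_0,W)$.
\end{enumerate}
\end{Proposition}

By the Hodge--Tate sequence of $A_0$, we have $\dim V=g$. Since $A_0$ is proper, $\Hom(A_0,W)=0$. The long exact sequences of $\Hom(-,W)$ then give $\Hom(P,W)=0$ and $\Hom(\wt A_0,W)=0$. Consequently, every vector extension of $A_0$ receives a \emph{unique} homomorphism over $A_0$ from $P$, and a unique one from $\wt A_0$. We write $\sigma\colon\wt A_0\to P$ for the resulting map. By uniqueness, $P$ and $\sigma$ are functorial in $A_0$.

Let $\wh P\subseteq P$ be the preimage of $\wh A_0$. This group is contracting. Indeed, an open subgroup $U\subseteq\wh P$ has open image in $\wh A_0$. So after enlarging its field, any geometric point $x$ of $\wh P$ satisfies $p^nx=u+v$ for some $n$, with $u\in U$ and $v\in V$. Then $p^{n+k}x\in U$ for $k\gg0$. By Proposition~\ref{p:log}, we have a logarithm $\log_{\wh P}$, which restricts on $V$ to the inclusion $V\subseteq\Lie P$.

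Write $G_0=\wh A_0$, so that $\wt G_0\subseteq\wt A_0$.

\begin{Lemma}\label{l:alpha}
The linear map $\alpha\colon D(G_0)\to\Lie P$ defined by $\alpha\circ\qlog=\log_{\wh P}\circ\,\sigma|_{\wt G_0}$ is an isomorphism. It is natural in $A_0$ and carries $\omega$ to $V$.
\end{Lemma}
\begin{proof}
The map $\alpha$ is natural, and it is compatible with the surjections onto $\Lie A_0$, whose kernels are $\omega$ and $V$. Both sides have dimension $2g$, so it suffices to prove surjectivity.

Let $\lambda$ be a linear form on $\Lie P$ with $\lambda\circ\alpha=0$. Then $\lambda|_V$ kills $\sigma(T_pA_0)$. As $P$ is the pushout of $\wt A_0$ along $\sigma\colon T_pA_0\to V$, the pushout of $P$ along $\lambda|_V$ splits on the $v$-site. Proposition~\ref{p:HMW}(i) shows that $\lambda|_V=0$. Thus $\lambda$ factors through $\Lie A_0$, onto which $D(G_0)$ surjects. Hence $\lambda=0$.
\end{proof}

\begin{Lemma}\label{l:resA}
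For an abeloid $A$ over $R$, the Weil restriction $r_*A$ is a vector extension of $A_0$. The preimage of $\wh A_0$ in $r_*A$ is $r_*\wh A$.
\end{Lemma}
\begin{proof}
The second assertion holds because $\wh A$ is open in $A$. By Lemma~\ref{l:res}, the kernel of $r_*A\to A_0$ is then the vector group $\m\Lie A$.Let $U\subseteq A_0$ be the reduction of an affinoid open of $A$. Since $A$ is smooth, the inclusion of $U$ extends to an $R$-morphism $U_R\to A$. This is a section of $r_*A$ over $U$. So $r_*A$ is a torsor under a vector group that is locally trivial on $A_0$, and in particular it is representable.
\end{proof}

We can now define $\tau_A$. Let $\psi_A\colon P\to r_*A$ be the unique homomorphism over $A_0$. Then $\psi_A\circ\sigma$ is the unique homomorphism $\wt A_0\to r_*A$ over $A_0$, and we let
\[\tau_A\colon\wt G_0\to r_*\wh A\]
be its restriction. By uniqueness, both $\psi_A$ and $\tau_A$ are functorial in $A$.

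\subsection{Abeloids from filtrations}
Let $\varphi_A\colon P_R\to A$ be the homomorphism adjoint to $\psi_A$. It lifts the projection $P\to A_0$, so it is surjective on Lie algebras. Thus
\[\Fil_A:=\ker(\Lie\varphi_A)\subseteq\Lie P\otimes R\]
is a direct summand lifting $V$.

\begin{Proposition}\label{p:GMab}
The functor $A\mapsto(A_0,\Fil_A)$ is an equivalence from abeloids over $R$ to abeloids $A_0$ over $K$ with a direct summand $\Fil\subseteq\Lie P\otimes R$ lifting $V$. Morphisms in the second category are the homomorphisms that preserve the filtrations.
\end{Proposition}
\begin{proof}
We construct a quasi-inverse. Given $\Fil$, apply Lemma~\ref{l:etale}(ii) to the \'etale map $\log\colon\wh P_R\to\V(\Lie P\otimes R)$. This yields a unique morphism
\[\iota\colon\V(\Fil)\to\wh P_R\subseteq P_R\]
that lifts $V\subseteq P$ and whose logarithm is the inclusion of $\V(\Fil)$. By uniqueness, $\iota$ is a homomorphism and is functorial in $(A_0,\Fil)$.

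Let $U\subseteq A_0$ be an open subspace over which $P$ has a section $s$. The map
\[U_R\times_R\V(\Fil)\to(P|_U)_R,\qquad(x,v)\mapsto s(x)+\iota(v),\]
is a morphism of smooth $R$-spaces and an isomorphism modulo $\m$, so it is an isomorphism. The quotient sheaf
\[A(\Fil):=P_R/\iota(\V(\Fil))\]
for the analytic topology is therefore covered by open subfunctors $U_R$. Hence it is a smooth $R$-group with reduction $A_0$. As properness can be checked modulo nilpotents, it is an abeloid. This construction is functorial.

The quotient map $P_R\to A(\Fil)$ is adjoint to a homomorphism $P\to r_*A(\Fil)$ over $A_0$. By uniqueness it equals $\varphi_{A(\Fil)}$, which shows that $\Fil_{A(\Fil)}=\Fil$.

Conversely, start with $A$ and take $\Fil=\Fil_A$. The homomorphism $\varphi_A\circ\iota\colon\V(\Fil)\to\wh A$ is zero modulo $\m$. Its logarithm is the restriction of $\Lie\varphi_A$ to $\Fil$, which is also zero. So it vanishes by Lemma~\ref{l:etale}(ii), and $\varphi_A$ induces a natural homomorphism $A(\Fil_A)\to A$. This is a morphism of smooth $R$-spaces that reduces to the identity, and hence an isomorphism.
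\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ST}]
By Theorem~\ref{t:GM} and Lemma~\ref{l:alpha}, the right-hand category is equivalent to the category of pairs $(A_0,\Fil)$ in Proposition~\ref{p:GMab}. It remains to see that $(\wh A,\tau_A)$ corresponds to $\Fil_A$. Functoriality of the logarithm gives the following equalities on $\wt G_0$:
\[
r_*(\log_{\wh A})\circ\tau_A=\Lie\varphi_A\circ\log_{\wh P}\circ\,\sigma=\Lie\varphi_A\circ\alpha\circ\qlog.
\]
The map $\pi$ of Theorem~\ref{t:GM} is thus $\Lie\varphi_A\circ\alpha$. The kernel of its $R$-linear extension is $\alpha^{-1}(\Fil_A)$, as required.
\end{proof}

\begin{Example}
We return to the deformations $A_a$ of Example~\ref{e:tate}. The projection $\varprojlim_{[p]}\G_m\to\G_m$ induces a homomorphism to $r_*A_a$. It is the only one with its reduction, since an additive series $\sum_{m\in\Z[1/p]}c_mx^m$ is zero. It therefore agrees with the composition through $\psi_{A_a}\circ\sigma$. Evaluating at the chosen roots of $q$, we get
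\[\tau_{A_a}\bigl((q^{1/p^n})_n\bigr)=q=1-a\varepsilon\quad\text{in }A_a(K[\varepsilon]/\varepsilon^2).\]
So the Teichm\"uller map recovers the parameter $a$, although the groups $\wh A_a$ are all isomorphic.
\end{Example}

\section{Open questions}
We conclude with two questions that our results leave open.
\begin{enumerate}
\item Can Teichm\"uller maps be defined over every rigid space, without reference to a retraction? One would like to obtain a moduli description of local Shimura varieties on all rigid spaces, extending that of \cite{Ger26}. By Theorem~\ref{t:rigidity}, analytic $p$-divisible groups alone do not detect the tangent vectors of these spaces.
\item Gerth also attaches analytic $p$-divisible groups to the higher cohomology of smooth proper families. Do these carry canonical Teichm\"uller maps? For K3 surfaces, this would suggest a version of Theorem~\ref{t:ST} with no condition on the reduction.
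\end{enumerate}

\end{document}
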